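\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\dR}{\dot{\mathbb{R}}}
\newcommand{\oinf}{(0,\infty)}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vom}{\boldsymbol{\omega}}
\newcommand{\vz}{\boldsymbol{\zeta}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof of the Bolker criterion for generalized cone Radon
transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

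\begin{abstract}
Here we give a short proof of a theorem of Webber and Quinto on the Radon
transform $R$ over the translated and scaled surfaces of revolution of a
curve $q$. The theorem states that $R$ is an elliptic Fourier Integral
Operator (FIO) of order $\frac{1-n}{2}$ and that, for positive $g=q'/q$,
the semi-global Bolker assumption holds exactly when $g'$ has no zeros. We
normalize the equation of the surfaces so that, in polar coordinates, the
left projection is the map $\mathrm{id}\times g$. This settles injectivity
and immersion together, in every dimension, without computing a Jacobian.
As by-products, we show that the Bolker assumption forces $g>0$, and we
verify it analytically for a family of curves from Bragg Scattering
Tomography.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

In this paper we simplify the microlocal analysis of the generalized cone
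Radon transform $R$, which integrates a function on the half-space $x_n>0$
of $\rr^n$ over the surfaces
\[
x_n=Eq(\norm{\vx'-\vx_0}),\qquad E>0,\quad \vx_0\in\rr^{n-1}.
\]
The choice $q(r)=r$ gives the cones and broken rays of Compton Scattering
Tomography (CST), and $q(r)=r/\sqrt{1+r^2}$ arises in Bragg Scattering
Tomography (BST) \cite{WM}. The main theorem of Webber and Quinto
\cite[Theorem 3.1]{WQ} shows that $R$ is an elliptic FIO, and decides the
Bolker assumption for $R$ in terms of $g=q'/q$. We prove that theorem in
full, under the same hypotheses and with the same definitions.

The idea is to write the surfaces as $u=1$, where
$u=Eq(\norm{\vx'-\vx_0})/x_n$. On this level set $\dd u=\dd\log u$, so $q$
enters the covectors only through $g$. In polar coordinates on both sides,
the left projection $\Pi_L$ of the canonical relation then applies $g$ to
one variable and fixes all the others. The criterion can be read off from
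this.

In \cite{WQ}, the authors first treat $n=2$. They split $R$ into two
one-sided transforms and compute the Jacobian of $\Pi_L$ to decide when it
is an immersion. They then prove injectivity on each branch and across the
branches, and obtain the converse from a null vector of a linear system.
For general $n$ they give a further injectivity argument, and they refer to
calculations analogous to the planar ones for the FIO property and the
Jacobian. This is the only earlier proof of the theorem known to us, and we
owe two ingredients to it: the polar coordinates on the canonical relation,
and the observation that a quotient of components of the data covector
recovers $g$ \cite[section 3.2]{WQ}. There the quotient serves only to
prove injectivity. Here it is part of a coordinate system on the target of
$\Pi_L$, and the single identity \eqref{normal} replaces the planar case,
both Jacobian calculations and all the injectivity arguments. We also check
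the nondegeneracy of the phase, which \cite{WQ} leaves to the reader, and
our phase and symbol are smooth across the axis $\vx'=\vx_0$, where those
of \cite{WQ} need not be.

Related ideas appear elsewhere in the literature. The treatment of Radon
transforms as FIO goes back to \cite{GS,Quinto}. In \cite[section 3]{MST},
the authors give general reformulations of the Bolker assumption for double
fibration transforms, which must still be checked for a given family of
surfaces. In \cite{Beylkin,HZ}, the equation of the surfaces is solved for
one of the data variables; our normalization does this for $\log E$. In
\cite{WHQ}, the authors obtain a criterion involving a similar quotient for
a different geometry, in which the axes of revolution lie inside the
surface of centers. In \cite[section 7]{AFKNQ}, the immersion property for
a transform over paraboloids is deduced from a smooth inverse of $\Pi_L$,
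which is close in spirit to our change of coordinates. Our proof uses no
result from these works.

The paper is arranged as follows. Section \ref{sect:defns} fixes the
definitions. In section \ref{sect:main} we state and prove the theorem, and
then deduce a version with no sign hypothesis on $g$. Section \ref{sect:ex}
contains examples.

\section{Microlocal definitions}\label{sect:defns}

We follow the conventions of \cite[section 2]{WQ}. In this section $X$ and
$Y$ are open in $\rr^n$. We write $\dR=\rr\setminus\{0\}$ and
$T^*(Y)=Y\times\rr^n$, and we regard differentials as gradients.

\begin{definition}\label{def:symbol}
A smooth function $a$ on $Y\times X\times\rr^N$ is a \emph{symbol of order
$m$} if
$\partial^\beta_{\vy,\vx}\partial^\alpha_\sigma a
=O\big((1+\norm{\sigma})^{m-|\alpha|}\big)$ for all $\alpha,\beta$, locally
uniformly in $(\vy,\vx)$. It is \emph{elliptic} if, over each compact
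subset of $Y\times X$, there are $c,M>0$ such that
$|a|\geq c(1+\norm{\sigma})^m$ for $\norm{\sigma}\geq M$.
\end{definition}

\begin{definition}\label{def:phase}
Let $\Phi$ be real and smooth on $Y\times X\times(\rr^N\setminus\{0\})$ and
positively homogeneous of degree one in $\sigma$, and put
$\Sigma=\{\dd_\sigma\Phi=0\}$. We call $\Phi$ a \emph{clean nondegenerate
phase function} if $\Sigma$ is a manifold with tangent space
$\ker\dd(\dd_\sigma\Phi)$, and neither $\dd_\vy\Phi$ nor $\dd_\vx\Phi$
vanishes anywhere on $\Sigma$.
\end{definition}

\begin{definition}\label{def:FIO}
For such $a$ and $\Phi$, the operator whose Schwartz kernel is the
oscillatory integral $\int_{\rr^N}e^{i\Phi}a\,\dd\sigma$ is an \emph{FIO of
order $m+\frac N2-\frac n2$}, called \emph{elliptic} when $a$ is. Its
\emph{canonical relation} is
\[
\Cc=\{(\vy,\dd_\vy\Phi;\vx,-\dd_\vx\Phi):(\vy,\vx,\sigma)\in\Sigma\}.
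\]
The operator satisfies the \emph{(semi-global) Bolker assumption} if the
left projection $\Pi_L:\Cc\to T^*(Y)$ is an injective immersion.
\end{definition}

The only fact we quote is the standard description of the delta function of
a hypersurface, which is also the starting point of \cite{WQ}. If
$\psi\in C^\infty(X)$ is real and $\dd\psi\neq0$ on $\{\psi=0\}$, then
\begin{equation}\label{delta}
\frac1{2\pi}\int_\rr e^{i\sigma\psi}\,\dd\sigma=\delta(\psi)
=\frac{\dd S}{\norm{\dd\psi}},
\end{equation}
where the integral is oscillatory and $\dd S$ is surface measure on
$\{\psi=0\}$ \cite[Theorem 6.1.5 and section 7.8]{Ho}.

\section{The Main Theorem}\label{sect:main}

Fix $n\geq2$ and a function $q$ with
\begin{equation}\label{hyp}
q\in C([0,\infty))\cap C^\infty(\oinf),\qquad q(0)=0,\qquad
q(r)>0\ \text{ for } r>0,
\end{equation}
and put $g=q'/q$ on $\oinf$. From now on $X=\rr^{n-1}\times\oinf$, with
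points $\vx=(\vx',x_n)$, and $Y=\oinf\times\rr^{n-1}$, with points
$\vy=(E,\vx_0)$. The \emph{generalized cone Radon transform} of a compactly
supported function $f$ on $X$ is
\begin{equation}\label{def:R}
Rf(\vy)=\int_{S(\vy)}f\,\dd S,\qquad
S(\vy)=\{\vx\in X: x_n=Eq(\norm{\vx'-\vx_0})\}.
\end{equation}

\begin{theorem}[{Webber and Quinto \cite[Theorem 3.1]{WQ}}]\label{thm:main}
Under \eqref{hyp}, $R$ is an elliptic FIO of order $\frac{1-n}{2}$. If
moreover $g>0$ on $\oinf$, then the following are equivalent:
\begin{enumerate}
\item[(a)] $R$ satisfies the Bolker assumption;
\item[(b)] $g'$ has no zero in $\oinf$;
\item[(c)] $qq''-(q')^2$ has no zero in $\oinf$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof also gives the two finer equivalences of \cite[Remark 3.2]{WQ}:
for $g>0$, the map $\Pi_L$ is injective exactly when $g$ is, and an
immersion exactly when $g$ is. Under (b), $g$ is a diffeomorphism onto an
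open interval, so \eqref{normal} below shows that $\Pi_L$ is a
diffeomorphism onto an open set. In particular it is an embedding in the
topological sense too.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Put $r=\norm{\vx'-\vx_0}$, and for $r>0$ write $\vx'-\vx_0=r\vom$ with
$\vom\in S^{n-2}$ (so $\vom=\pm1$ when $n=2$). By \eqref{hyp}, the function
\[
u(\vy,\vx)=Eq(r)/x_n
\]
is continuous on $Y\times X$, zero where $r=0$, and smooth and positive
elsewhere. Choose a smooth $\chi:\rr\to[0,1]$ which is $0$ near $0$ and $1$
on $[\frac12,\infty)$, and set $\psi=u\chi(u)-1$. Then $\psi=-1$ near
$\{r=0\}$, so $\psi$ is smooth on all of $Y\times X$. Its zero set is
\[
Z=\{u=1\}=\{(\vy,\vx):\vx\in S(\vy)\}.
\]
On $Z$ we have $\dd\psi=\dd u=\dd\log u=\dd(\log E+\log q(r)-\log x_n)$,
that is,
\begin{equation}\label{dpsi}
\dd_\vy\psi=\big(1/E,\,-g(r)\vom\big),\qquad
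\dd_\vx\psi=\big(g(r)\vom,\,-1/x_n\big).
\end{equation}

\medskip\noindent\emph{$R$ is an elliptic FIO.}
Neither vector in \eqref{dpsi} vanishes, so $\Phi=\sigma\psi$ is a clean
nondegenerate phase function with $\Sigma=Z\times\dR$. For the same reason
\[
a=\frac1{2\pi}\sqrt{\psi^2+\norm{\dd_\vx\psi}^2}
\]
is positive, and hence smooth, on $Y\times X$. As it does not depend on
$\sigma$, it is an elliptic symbol of order $0$. Since
$2\pi a=\norm{\dd_\vx\psi}$ on $Z$, formula \eqref{delta} for
$\psi(\vy,\cdot)$ shows that $\int_\rr e^{i\Phi}a\,\dd\sigma$ is surface
measure on $S(\vy)$, which is the kernel of $R$. Thus $R$ is an elliptic
FIO of order $0+\frac12-\frac n2$.

\medskip\noindent\emph{The Bolker assumption.}
Write points of $T^*(Y)$ as $(\vy,\eta,\vz)$ with $\eta\in\rr$ and
$\vz\in\rr^{n-1}$. Setting $\vx=(\vx_0+r\vom,Eq(r))$ parametrizes $\Sigma$,
and hence $\Cc$, by
\[
(\vy,\sigma,\vom,r)\in W:=Y\times\dR\times S^{n-2}\times\oinf,
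\]
and \eqref{dpsi} gives
\begin{equation}\label{PiL}
\Pi_L(\vy,\sigma,\vom,r)=\big(\vy,\,\sigma/E,\,-\sigma g(r)\vom\big).
\end{equation}
These parameters are global coordinates on $\Cc$, as they are recovered
smoothly from $\sigma=E\eta$ and $r\vom=\vx'-\vx_0$. Likewise
\[
P(\vy,\sigma,\vom,\rho)=\big(\vy,\,\sigma/E,\,-\sigma\rho\,\vom\big)
\]
is a diffeomorphism of $W$ onto the open set
$\{\eta\neq0,\ \vz\neq\mathbf{0}\}$ of $T^*(Y)$, with smooth inverse given
by $\sigma=E\eta$ and $\rho\,\vom=-\vz/\sigma$. When $g>0$, formula
\eqref{PiL} says that
\begin{equation}\label{normal}
\boxed{\,P^{-1}\circ\Pi_L(\vy,\sigma,\vom,r)=(\vy,\sigma,\vom,g(r)).\,}
\end{equation}
So $\Pi_L$ is an injective immersion if and only if $g$ is. By Rolle's
theorem, this happens if and only if $g'$ has no zero. Hence (a) is
equivalent to (b), and (b) is equivalent to (c) because
$q^2g'=qq''-(q')^2$. \qed

\subsection{The sign of $g$}

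Formula \eqref{PiL} was derived without assuming $g>0$, so it also settles
the case left out of Theorem \ref{thm:main}.

\begin{corollary}\label{cor}
Under \eqref{hyp} alone, $R$ satisfies the Bolker assumption if and only if
$g>0$ and $g'<0$ on $\oinf$.
\end{corollary}

\begin{proof}
These conditions suffice by Theorem \ref{thm:main}. Conversely, suppose the
Bolker assumption holds. If $g(r)=0$, then the two points
$(\vy,\sigma,\pm\vom,r)$ have the same image in \eqref{PiL}. So $g$ has no
zero. Also $g$ is unbounded above on $(0,1]$, because
$\int_\epsilon^1g=\log q(1)-\log q(\epsilon)\to+\infty$ as $\epsilon\to0$.
Hence $g$ is positive and is not an increasing function. By Theorem
\ref{thm:main}, $g'$ has no zero, so $g'<0$.
\end{proof}

\section{Examples}\label{sect:ex}

Each example below holds in every dimension $n\geq2$.

\begin{example}[CST: Bolker satisfied]
For $q(r)=r^\alpha$ with $\alpha>0$, the function $g(r)=\alpha/r$ is
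positive with negative derivative, as noted in \cite[Example 4.1]{WQ}. The
cones of CST have $\alpha=1$.
\end{example}

\begin{example}[BST: Bolker satisfied]
The Bragg curve for a scanning line with offset $b\in(-1,1)$ is
\[
q(r)=\frac1{\sqrt2}\left(1+\frac{r^2-(1-b^2)}
{\sqrt{r^2+(1+b)^2}\,\sqrt{r^2+(1-b)^2}}\right)^{1/2};
\]
see \cite{WM} and \cite[Appendix A]{WQ}. In \cite{WQ}, condition (b) is
proved for $b=0$, and is checked numerically on $0<r\leq3$ for other
offsets. To prove it in general, put
\[
\theta(r)=\frac12\Big(\arctan\frac r{1+b}+\arctan\frac r{1-b}\Big).
\]
By the addition formula for the cosine, the fraction inside the parentheses
defining $q$ equals $-\cos2\theta$. Hence $q=\sin\theta$. We have
$\theta(0)=0$, and for $r>0$ we have $0<\theta<\frac\pi2$, $\theta'>0$ and
$\theta''<0$. So \eqref{hyp} holds, and
\[
g=\theta'\cot\theta>0,\qquad
g'=\theta''\cot\theta-\frac{(\theta')^2}{\sin^2\theta}<0.
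\]
\end{example}

\begin{example}[a curve with a maximum: Bolker not satisfied]
For $q(r)=re^{-r}$ we have $g(r)=1/r-1$, so $g'$ has no zero. However
$g(1)=0$, and the Bolker assumption fails by Corollary \ref{cor}. Thus (b)
does not imply (a) without the hypothesis $g>0$.
\end{example}

\section{Conclusions and further work}

Both parts of the theorem of Webber and Quinto follow from the one
logarithmic derivative \eqref{dpsi}. Its entries $1/E$ and $-1/x_n$ make
$R$ an elliptic FIO, and its remaining entries make $\Pi_L$ equivalent to
$\mathrm{id}\times g$. The identity \eqref{normal} holds for every positive
$g$, so it may also be useful for studying the strength of the artefacts
which arise when $g$ has critical points. Our argument uses that the
vertices lie on a hyperplane and that the axes are perpendicular to it. We
have not considered curved sets of vertices.

\begin{thebibliography}{10}

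\bibitem{AFKNQ}
G.~Ambartsoumian, R.~Felea, V.~P. Krishnan, C.~J. Nolan, and E.~T. Quinto.
Microlocal analysis of Radon transforms over quadric surfaces.
arXiv:2602.12453, 2026.

\bibitem{Beylkin}
G.~Beylkin. The inversion problem and applications of the generalized Radon
transform. \emph{Comm. Pure Appl. Math.}, 37:579--599, 1984.

\bibitem{GS}
V.~Guillemin and S.~Sternberg. \emph{Geometric Asymptotics}. American
Mathematical Society, Providence, RI, 1977.

\bibitem{HZ}
A.~Homan and H.~Zhou. Injectivity and stability for a generic class of
generalized Radon transforms. arXiv:1502.06510, 2015.

\bibitem{Ho}
L.~H\"ormander. \emph{The Analysis of Linear Partial Differential
Operators I}. Springer, Berlin, second edition, 1990.

\bibitem{MST}
M.~Mazzucchelli, M.~Salo, and L.~Tzou. A general support theorem for
analytic double fibration transforms. arXiv:2306.05906, 2023.

\bibitem{Quinto}
E.~T. Quinto. The dependence of the generalized Radon transform on defining
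measures. \emph{Trans. Amer. Math. Soc.}, 257:331--346, 1980.

\bibitem{WHQ}
J.~W. Webber, S.~Holman, and E.~T. Quinto. Surface of revolution Radon
transforms with centers on generalized surfaces in $\mathbb{R}^n$.
arXiv:2312.15635.

\bibitem{WM}
J.~W. Webber and E.~L. Miller. Bragg scattering tomography.
arXiv:2004.10961, 2020.

\bibitem{WQ}
J.~W. Webber and E.~T. Quinto. Microlocal analysis of generalized Radon
transforms from scattering tomography. arXiv:2007.00208, 2020. All numbering
and comparisons refer to this arXiv text.

\end{thebibliography}

\end{document}
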